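# Conformal invariance of droplet shapes and correlations in Landau theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the droplet that condenses at bulk coexistence on a completely wet patch of a partially wet wall. Using an interfacial Hamiltonian, Parry, Macdonald and Rascón predicted that for short-ranged forces its shape and correlations are conformally invariant, and proposed testing this in a microscopic theory. We prove both predictions in three-dimensional Landau theory with general bulk and surface potentials. The height is $(2/k\kappa)\ln(R/R_0)+o(1)$, where $R$ is the hyperbolic radius of the patch and $R_0$ is explicit. The patch may have holes and a rough boundary. Here $k=1$ for ordinary complete wetting, while $k=2$ and $k=3$ at critical and tricritical wetting. For $k=1$ and convex or smooth patches we obtain the optimal error $O(1/R)$ and the scaling limit of the density–density correlation function.

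## 1. Introduction

A chemical pattern on a wall can confine a wetting film to a finite region. For short-ranged forces and a simply connected patch, Parry, Macdonald and Rascón [1] argued that the height of the resulting droplet obeys Liouville's equation. Its shape and correlations then follow by conformal mapping. The fluctuating Liouville field was later solved by bootstrap methods [2].

This description assumes a local interfacial Hamiltonian, an interface pinned at the edge of the patch, and the absence of a soft edge mode. The first assumption is known to be delicate for short-ranged forces [3, 4]. The other two concern a region where gradients are not small. The authors of [1] therefore proposed a test within Landau theory, which they expected to require numerics. The density-functional tests that we know of are numerical and concern long-ranged wall forces [5].

The closest rigorous work is by Bertini, Buttà and Garroni [6]. They derived a limiting energy for a one-dimensional interface pinned near a wall by Dirichlet data. Interfaces near a Neumann boundary [7], and Toda or Liouville equations for neighbouring Allen–Cahn interfaces [8], have also been studied. These works do not treat a patterned wall in three dimensions.

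Here we solve that problem without any of the three assumptions. We use Cahn's construction [9], constrained planar profiles [3, 10], corrected barriers [11] and the sliding method [12]. Landau theory is a mean-field theory, so our results correspond to wetting parameter $\omega=0$.

Section 2 gives the model and the results. The shape is derived in §3 and the correlations in §4. A one-dimensional construction is left to the appendix.

## 2. Droplets on planar substrates in Landau theory

The fluid occupies the region $z>0$ above the plane $x\in\mathbb R^2\cong\mathbb C$. Its free energy is

$$F[m]=\int dx\,dz\,\Big\{\tfrac12|\nabla m|^2+\phi(m)\Big\}+\int dx\,\phi_1(m(x,0);x),\qquad \phi_1=\tau\phi_A+(1-\tau)\phi_B. \tag{1}$$

The pattern $\tau(x)\in[0,1]$ is measurable with compact support, and $\phi,\phi_A,\phi_B$ are smooth. The bulk potential vanishes at $m=0$ (vapour) and $m=1$ (liquid), is positive elsewhere, and has $\phi''>0$ outside $(0,1)$. We write $\kappa^2=\phi''(1)$. We assume that $\phi_A'<\phi_B'$ and that both have the sign of $m$ for large $|m|$. The field equations are

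$$-\nabla^2m+\phi'(m)=0,\qquad -m_z+\phi_1'(m;x)=0\quad\text{at }z=0. \tag{2}$$

Consider first a uniform wall $i=A,B$. Put $\sigma(m)=\operatorname{sgn}(m)\sqrt{2\phi(m)}$ and $\Sigma=\int_0^1\sigma$. A profile $u(z)$ tending to 0 or 1 has free energy per unit area

$$F_i[u]=\gamma_i(u(0))-\Sigma\,u(\infty)+\tfrac12\int_0^\infty\big(u'+\sigma(u)\big)^2dz,\qquad \gamma_i(m)=\phi_i(m)+\int_0^m\sigma. \tag{3}$$

We assume that $\gamma_i$ has a unique global minimum $m_i$, with $m_B<1\le m_A$ and $\gamma_B''(m_B)>0$. Thus $A$ is completely wet and $B$ is not.

Let $w_A,w_B,M$ solve $u'=-\sigma(u)$ with $u(0)=m_A,m_B,\frac12$ respectively. Then $w_A\to1$ and $w_B\to0$. The free interface $M$ satisfies $1-M(s)\sim be^{\kappa s}$ as $s\to-\infty$. We treat two cases.

(i) *Ordinary complete wetting:* $m_A>1$ and $\gamma_A''(m_A)>0$. Metastable thin films are allowed. Here $w_A-1\sim ae^{-\kappa z}$, and we set $k=1$ and $A_1=2\kappa^2ab$.

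(ii) *A continuous wetting transition:* $m_A=1$, so that $w_A\equiv1$, $\phi_A'(1)=0$ and $c_1\equiv\phi_A''(1)\ge\kappa$. We assume that $\frac12\phi_A'^2-\phi\sim\beta(1-m)^k$ as $m\to1$, with $k\ge2$ and $\beta>0$. We set $A_k=\beta[2\kappa b/(\kappa+c_1)]^k$.

To define equilibrium, minimise (1) in the cylinder $|x|<N$, $z<N$, with $m=w_B$ outside it. By truncation, the minimisers take values in a fixed interval, and so they are uniformly Hölder continuous. An *equilibrium profile* is any locally uniform limit of minimisers as $N\to\infty$.

### 2.1. Droplet shapes

The hyperbolic radius $R_\Omega(x)$ of a domain $\Omega$ is the maximum of $|\varphi'(0)|$ over analytic maps $\varphi$ of the unit disc into $\Omega$ with $\varphi(0)=x$. It satisfies $\mathcal DR_\Omega=0$, where

$$\mathcal Dr\equiv r^2\nabla^2\ln r+4=r\nabla^2r-|\nabla r|^2+4. \tag{4}$$

Define

$$\ell_\Omega(x)=\frac{2}{k\kappa}\ln\frac{R_\Omega(x)}{R_0},\qquad R_0^2=\frac{8\Sigma}{k\kappa A_k},\qquad m_\Omega=M(z-\ell_\Omega)+w_A(z)-1. \tag{5}$$

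Under a conformal map $w$, the radius is multiplied by $|w'|$. Hence $e^{-k\kappa\ell_\Omega}$ is a primary field of dimension two.

**Theorem 1.** *Let $\Lambda$ be a bounded domain equal to the interior of its closure. Suppose that for each compact $\mathcal K\subset\Lambda$ and each neighbourhood $\mathcal N$ of $\bar\Lambda$, the pattern $\tau_L$ equals 1 on $L\mathcal K$ and 0 outside $L\mathcal N$ once $L$ is large. Then all equilibrium profiles satisfy*

$$\sup_{x\in L\mathcal K,\ z\ge0}|m-m_{L\Lambda}|\to0\qquad(L\to\infty).$$

In particular, the surface $m=\frac12$ lies at height $\ell_{L\Lambda}+o(1)$. The condition on $\Lambda$ excludes punctures and slits, which the functional cannot detect.

**Theorem 2.** *Let $k=1$, and let $\tau$ equal the indicator of $\Omega$ except within a distance $\lambda$ of $\partial\Omega$. Suppose that either $\Omega$ is bounded and convex, or $\Omega=L\Lambda$ with $\Lambda$ bounded and smooth. Then*

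$$|m-m_\Omega|\le C/R_\Omega(x)\qquad(x\in\Omega,\ z\ge0). \tag{6}$$

*The constant depends only on the potentials, on $\lambda$ and, in the second case, on $\Lambda$.*

For $\lambda>0$ this order is optimal. Indeed, one wall is then described by two concentric discs whose radii differ by $\lambda$, and their central heights (5) differ at order $1/R$.

The constant is uniform over convex domains, so (6) also holds for the half-plane, strip and half-strip, taken as limits of bounded patches. This proves all the explicit shapes predicted in [1] for short-ranged forces on a planar wall in three dimensions, at $\omega=0$. For a strip of width $L$,

$$\kappa\ell=2\ln\Big(\frac{2L}{\pi R_0}\sin\frac{\pi y}{L}\Big)+O\Big(\frac1y+\frac1{L-y}\Big).$$

The droplet on a disc of diameter $L$ is lower at its centre by $2\kappa^{-1}\ln(4/\pi)+O(1/L)$. A new example is the annulus $r_1<|x|<r_2$, for which

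$$R=\frac{2|x|}{\pi}\ln\frac{r_2}{r_1}\,\sin\frac{\pi\ln(|x|/r_1)}{\ln(r_2/r_1)}.$$

The absolute height is also determined. For $\phi=\frac12\kappa^2m^2(1-m)^2$ and $\phi_A=\frac12c_1m^2-h_1m$ we find:

| State of substrate $A$ | $\kappa\ell_\Omega$ |
|---|---|
| complete wetting, $m_A>1$ | $2\ln\kappa R+\ln\frac{3(m_A-1)}{2m_A}$ |
| critical wetting, $h_1=c_1>\kappa$ | $\ln\kappa R+\frac12\ln\frac{3(c_1-\kappa)}{c_1+\kappa}$ |
| tricritical wetting, $h_1=c_1=\kappa$ | $\frac23\ln\frac{3\kappa R}{2}$ |

### 2.2. Correlations in the droplet

The density–density correlation function $G$ is $k_BT$ times the Green function of the second variation

$$Q[\eta]=\int\big\{|\nabla\eta|^2+\phi''(m)\eta^2\big\}+\int_{z=0}\phi_1''(m;x)\,\eta^2. \tag{7}$$

**Theorem 3.** *Let $k=1$, let $\Lambda$ be bounded and either convex or smooth, and let $\tau$ be the indicator of $L\Lambda$. For large $L$ the form $Q$ is coercive on $H^1$. Writing $\ell_i=\ell_{L\Lambda}(LX_i)$, we have*

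$$G(LX_1,\ell_1+s_1;\,LX_2,\ell_2+s_2)\to\frac{k_BT}{\Sigma}M'(s_1)M'(s_2)\,g_\Lambda(X_1,X_2) \tag{8}$$

*as distributions on $(\Lambda\times\mathbb R)^2$. Here $g_\Lambda$ is the Dirichlet Green function of $-\nabla^2+8R_\Lambda^{-2}$.*

The factor $M'M'$ is familiar from free interfaces [13], and its coefficient is the height–height correlation function. Since $g_\Lambda$ is a resolvent kernel of the Laplacian in the hyperbolic metric $2|dX|/R_\Lambda$, it is conformally invariant:

$$g_\Lambda=\frac1{2\pi}\sum\Big(\frac t2\ln\frac{t+1}{t-1}-1\Big).$$

The sum is over geodesics from $X_1$ to $X_2$, and $t$ is the hyperbolic cosine of their length. A simply connected patch contributes one term, which solves the Legendre equation found in [1].

## 3. Derivation of the droplet shape

In this section $m$ is a minimiser with $N$ sufficiently large. The positive constants $C,c$ do not depend on $N$, so all bounds pass to equilibrium profiles.

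We use the local boundedness, Hölder and Harnack estimates and the strong maximum principle for divergence-form equations with bounded coefficients [14, ch. 8]. They hold up to the wall even when $\tau$ is discontinuous. To see this, write a surface term $\int v(x)u\varphi\,dx$ as $-\int v\,\partial_z(u\varphi)\,dx\,dz$ and reflect evenly.

### 3.1. Planar films of prescribed thickness

Fix a smooth non-decreasing function $\Gamma$ equal to 0 below $\frac14$ and 1 above $\frac34$. A field $\Pi$ coupled to $\Gamma(m)$ holds a film at thickness $\ell$. The following is proved in the appendix.

**Lemma 1.** *For large $\ell$ there are $\Pi(\ell)>0$ and a decreasing profile $P(z;\ell)$, smooth in $\ell$, with*

$$P_{zz}=\phi'(P)+\Pi\,\Gamma'(P),\qquad P_z(0)=\phi_A'(P(0)),\qquad P(\infty)=0. \tag{9}$$

*Writing $P=M(z-\ell)+w_A-1+\rho$, we have*

$$\|\partial_\ell^j\rho\|_{C^2}+|\partial_\ell^j\Pi|\le Ce^{-\kappa\ell}\qquad(j=0,1,2), \tag{10}$$

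$$\Pi=A_ke^{-k\kappa\ell}\big(1+O(\ell e^{-\kappa\ell})\big),\qquad w_A-P\ge c\,\big(1-M(z-\ell)\big). \tag{11}$$

*Where $P\le\frac14$ it equals $M(z-\tilde\ell)$, and $\tilde\ell-\ell$ and its derivative are $O(e^{-\kappa\ell})$.*

We also need $\psi(z)=\exp(-\int_0^z\sigma'(w_A))$, with $\sigma'(1)$ read as $\kappa$. It satisfies

$$\psi''=\phi''(w_A)\psi,\qquad -\psi'(0)+\phi_A''(m_A)\psi(0)=\sigma'(m_A)+\phi_A''(m_A)>0. \tag{12}$$

### 3.2. Wet and pinned regions

The next two lemmas use minimality to exclude metastable states.

**Lemma 2.** *We have $-Ce^{-cz}\le m\le w_A$. Given $\epsilon,Z>0$ there is $D$ such that, if $\tau=1$ within distance $D$ of $x$, then $m(x,z)\ge w_A(z)-\epsilon$ for $z\le Z$.*

*Proof.* The lower bound follows from the maximum principle, since $\phi'(m)/m\ge c$ where $m<0$.

By (3), $w_A$ is the unique minimiser of $F_A$ among profiles tending to 1. In each column,

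$$F_A[\min(m,w_A)]+F_A[\max(m,w_A)]=F_A[m]+F_A[w_A].$$

Replacing $m$ by $\min(m,w_A)$ therefore lowers $F_A$ in every column that it changes. It does not raise the lateral gradient energy or the increasing function $(1-\tau)(\phi_B-\phi_A)$. Hence $m\le w_A$.

For the last claim, by compactness it suffices to show that $u\ge w_A$ for every local minimiser $u$ above a uniform $A$ wall, with values in our fixed interval. Let $u_n$ be the smallest minimiser in the cylinder of size $n$, with the lower end of that interval as exterior value. The same min–max identity, now for $F$, gives $u_n\le u_{n+1}\le u$.

The limit of $u_n$ is thus the smallest local minimiser. It lies below its own translates, so it depends only on $z$. Comparison in wide cylinders shows that it locally minimises $F_A$. It therefore has finite energy, tends to 0 or 1, and minimises $F_A$ among profiles with that limit. By (3) it starts at $m_A$ and solves $u'=-\sigma(u)$, so it is $w_A$. ∎

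Fix a small $\epsilon_0>0$ such that $\phi''>0$ on $(-\infty,\epsilon_0]$. Let $d(x)$ be the distance from $x$ to $\{\tau=0\}$. Let $H\ge1$ be the least number such that

$$\max(m,w_B)\le\epsilon_0\quad\text{whenever }z\ge H+d(x).$$

At this stage we know only that $H$ is finite.

**Lemma 3.** *The function $v=m-w_B$ satisfies*

$$|v(x,z)|\le Ce^{-c(z-H-d(x))}. \tag{13}$$

*If $\tau=0$ within distance $D$ of $x$, then the supremum and $H^1$ norms of $v$ in the unit column over $x$ are at most $CH^2e^{-cD/H}$.*

*Proof.* Where $z\ge H+d$, the function $|v|$ is a subsolution of $-\nabla^2+c$. Comparison in a ball of radius $(z-H-d(x))/2$ gives (13).

For a column with $\tau=0$, let $e=F_B[m]-F_B[w_B]$. We claim that

$$\frac cH\|v\|_{H^1(dz)}^2\le e\le C\|v\|_{H^1(dz)}^2. \tag{14}$$

The upper bound is Taylor's theorem. For the lower bound, (3) gives $v(0)^2\le Ce$ and $v'=\sigma(w_B)-\sigma(m)+g$, with $\|g\|_2^2\le2e$. Since $w_B\to0$ and $\sigma'(0)>0$, Gronwall's inequality gives $\|v\|^2_{H^1}\le Ce$ when $e$ is below a fixed threshold. Above the threshold, use $\phi(m)\ge cm^2$ for $z\ge H$ to obtain $\|v\|_{H^1}^2\le C(H+e)\le CHe$.

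We now use hole filling [15]. Let $E(t)$ be the integral of $e+\frac12\int|\nabla_xm|^2dz$ over the disc of radius $t$ about $x$. Compare $m$ with $w_B+\chi v$, where the lateral cutoff $\chi$ rises from 0 to 1 between radii $t$ and $t+1$. Minimality and (14) give

$$E(t)\le CH\,[E(t+1)-E(t)].$$

By (13) and the local energy estimate, $E(D)\le CHD^2$. Iteration gives $E(2)\le CHD^2e^{-cD/H}$. The result follows from (14) and local boundedness. ∎

The bound $\|v\|_{H^1}^2\le Ce$ for small $e$ also shows that the second variation of $F_B$ at $w_B$ is coercive.

### 3.3. Upper and lower bounds on the profile

A *trial radius* is a smooth function $r$ on the closure of a bounded open set $U\subset\mathbb R^2$, with $r>r_*$ in $U$, $r=r_*$ on $\partial U$, and

$$|\nabla^jr|\le Kr^{1-j}\qquad(j=1,2,3). \tag{15}$$

Given such an $r$, put $\ell=(2/k\kappa)\ln(r/R_0)$, $s=z-\ell$ and $\delta=r^{-2-7/(4k)}$. Define

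$$m^\pm=P(z;\ell)+|\nabla\ell|^2\chi_0(s)+\Pi(\ell)\chi_1(s)\pm\delta\,\zeta(z). \tag{16}$$

Here $\zeta=1+C\psi$, with $C$ chosen using (12) so that $-\zeta'(0)+\phi_A''(m_A)\zeta(0)\ge1$. With $\mathcal L=-\partial_s^2+\phi''(M)$, the correctors solve

$$\mathcal L\chi_0=M'',\qquad \mathcal L\chi_1=\Gamma'(M)+M'/\Sigma.$$

Explicitly, $\chi_0=-\frac12sM'$, and $(\chi_1/M')'=M'^{-2}\int_s^\infty M'(\Gamma'(M)+M'/\Sigma)$. The last expression is bounded, because the integral over the whole line vanishes. Both correctors and their derivatives are therefore $O((1+|s|)|M'|)$.

**Lemma 4.** *Given $K$, for every sufficiently large $r_*$ there is $D_*$ with the following properties.*

*(a) If $\mathcal Dr\le-r^{-3/(2k)}$ and $\tau=0$ within distance $D_*H^2$ of $\partial U$, then $m\le m^+$ over $U$.*

*(b) If $\mathcal Dr\ge r^{-3/(2k)}$ and $\tau=1$ within distance $D_*$ of $U$, then $m\ge m^-$ over $U$.*

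*Proof.* Let $\mathcal E=r^{-2-2/k}\ln r$, so that $\mathcal E\ll\delta$. By (10),

$$\nabla_x^2P=-M'\nabla^2\ell+M''|\nabla\ell|^2+O(\mathcal E),\qquad \Pi\,\Gamma'(P)=\Pi\,\Gamma'(M)+O(\mathcal E).$$

The last three terms of (16) are $O(r^{-2})$. Their squares and lateral Laplacians are $O(\mathcal E)$. Moreover,

$$(\phi''(P)-\phi''(M))\chi_i=O(\ell e^{-\kappa\ell}),\qquad -\zeta''+\phi''(P)\zeta=\phi''(P)+O(e^{-\kappa\ell}).$$

Substitution gives

$$-\nabla^2m^\pm+\phi'(m^\pm)=M'(s)\Big(\nabla^2\ell+\frac\Pi\Sigma\Big)\pm\delta\,\phi''(P)+O(\mathcal E). \tag{17}$$

By (11) and the choice of $R_0$,

$$\nabla^2\ell+\frac\Pi\Sigma=\frac{2\,\mathcal Dr}{k\kappa r^2}+O(\mathcal E). \tag{18}$$

Now $M'<0$ and $\phi''(P)\ge c-C|M'|$. So (17) has the strict sign $\pm$ whenever $\mp\mathcal Dr\ge\frac1{16}r^{-3/(2k)}$.

At the wall, $\chi_i$ and $\chi_i'$ are $O(\ell e^{-\kappa\ell})$, so $\pm(-m_z^\pm+\phi_A'(m^\pm))\ge\delta-C\mathcal E>0$. Thus $m^-$ is a strict subsolution of (2) over substrate $A$. Since $\phi_1'\ge\phi_A'$, the function $m^+$ is a strict supersolution for every pattern.

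(a) Let $m_t^+$ be (16) with $\ell$ replaced by $\ell+t$, where $t\ge0$, and with $\delta$ unchanged. The error bounds persist and (18) holds as an upper bound. So $m_t^+$ is a strict supersolution.

The corrector terms are at most $CP/r+\delta/2$ in size. Also $(1-C/r)P\ge w_B$, because $w_B$ is either non-positive or a fixed translate of $M$. Hence $m_t^+\ge w_B+\delta/2$. It follows that $m_t^+>m$ outside the cylinder and, by Lemma 3 with $D_*$ large, over $\partial U$.

As $t\to\infty$, $m_t^+\to w_A+\delta\zeta>m$ uniformly for $z\le N$. Now decrease $t$. A first contact would lie over $U$ and inside the cylinder, contradicting the strong maximum principle.

(b) Let $m_t^-$ be built from the trial radius $tr$ on $\{tr>r_*\}$, where $0<t\le1$. Condition (15) persists, and

$$\mathcal D(tr)=t^2\mathcal Dr+4(1-t^2)\ge\tfrac1{16}(tr)^{-3/(2k)}.$$

Each $m_t^-$ is therefore a strict subsolution.

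Where $tr=r_*$ the thickness is a fixed number. There (11) gives $m_t^-\le w_A-c(1-M)$, and $m_t^-\le-\delta/2$ above a fixed height. By Lemma 2, $m_t^-<m$ in these columns if $D_*$ is large. The same inequality holds for $z\ge N$ when $N$ is large.

The set $\{tr\ge r_*\}$ is empty for small $t$. As $t$ increases, a first contact is again impossible. ∎

### 3.4. Proofs of Theorems 1 and 2

For a smooth bounded domain, $R=(1-|\varphi|^2)/|\varphi'|$, where $\varphi$ is a local inverse of the covering map. By the Kellogg–Warschawski theorem [16], $R$ is smooth up to the boundary, where $|\nabla R|=2$. Thus (15) holds uniformly under dilation. For simply connected domains, Koebe's distortion estimates give (15) with a universal $K$.

*A first bound on $H$.* Suppose that $\tau$ is supported in a disc of radius $CL$. Take $r$ to be twice the hyperbolic radius of the concentric disc of radius $CL+D_*H^2+r_*$, so that $\mathcal Dr=-12$. Apply Lemma 4(a) on $\{r>r_*\}$ and Lemma 3 elsewhere. They give $m\le\epsilon_0$ for $z\ge C\ln(L+H)$. Therefore $H\le C\ln(L+H)$, and so

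$$H\le C\ln L. \tag{19}$$

*Proof of Theorem 1.* Choose smooth domains $\Lambda_n^-\Subset\Lambda$ increasing to $\Lambda$, and $\Lambda_n^+\supset\bar\Lambda$ decreasing to $\bar\Lambda$. The functions $r=e^{\pm\epsilon}R_{L\Lambda_n^\pm}$ satisfy $\mathcal Dr=4(1-e^{\pm2\epsilon})$. For fixed $n$ and $\epsilon$, take $r_*$ large. By (19), Lemma 4 applies on $\{r>r_*\}$ for all large $L$.

Since $m^\pm=M(z-\ell)+w_A-1+O(r^{-2/k})$, it remains to show that $R_{\Lambda_n^\pm}\to R_\Lambda$. For the inner domains, restrict an extremal map to a slightly smaller disc. For the outer domains, the extremal maps converge along a subsequence to a non-constant map into $\bar\Lambda$. Its image is open and so lies in $\Lambda$. Hence $\lim R_{\Lambda_n^+}\le R_\Lambda$. The reverse inequalities follow from inclusion, and the convergence is locally uniform by Dini's theorem. ∎

*Proof of Theorem 2.* For $|D|\ge1$ we define a displaced radius $R_D$ and a small number $\varepsilon$.

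In the convex case, $R_D$ is the hyperbolic radius of the parallel body at signed distance $D$, and $\varepsilon=0$. Loewner's bound $|a_2|\le1$ for convex maps gives $|\nabla R_D|\le2$.

In the smooth case, extend $R_\Lambda$ smoothly so that it is negative outside $\bar\Lambda$ and constant far away. Put $R_D=LR_\Lambda(x/L)+D$ and $\varepsilon=C|D|/L$.

In both cases (15) holds where $R_D\ge1$, and by (4),

$$|\mathcal DR_D|\le\varepsilon,\qquad p\equiv|\nabla R_D|^2\le4+\varepsilon R_D.$$

Also $R_D=R_\Omega+O(|D|)$ where $R_\Omega\ge C|D|$. For convex $\Omega$, this follows by comparison with the dilations of $\Omega$ about $x$ by the factors $1\pm|D|/\operatorname{dist}(x,\partial\Omega)$.

Take $r=R_De^{\pm\Theta}$, with $\Theta=R_D^{-1}-R_D^{-3/2}+\varepsilon$. Then

$$\mathcal Dr=e^{\pm2\Theta}\big[\mathcal DR_D\mp(8\Theta-R_D^2\nabla^2\Theta)+O(\Theta^2)\big].$$

The identity $R^2\nabla^2R^{-\alpha}=R^{-\alpha}(\alpha^2|\nabla R|^2+4\alpha-\alpha\mathcal DR)$ gives

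$$8\Theta-R_D^2\nabla^2\Theta=(R_D^{-1}-R_D^{-3/2})(4-p)+R_D^{-3/2}\big(2+\tfrac54p\big)+8\varepsilon+O(\varepsilon/R_D)\ge2R_D^{-3/2}+6\varepsilon.$$

Hence $\mp\mathcal Dr\ge r^{-3/2}$ wherever $R_D$ exceeds a large constant. This region is our set $U$.

First take the upper sign and $D=CH^2$. By (19), $\varepsilon$ is small. Since $R_D\le C(D+d(x))$, Lemmas 3 and 4(a) give $m\le\epsilon_0$ for $z\ge C\ln(D+d(x))$. Thus $H\le C\ln(CH^2)$, and so

$$H\le C. \tag{20}$$

Both parts of Lemma 4 now apply with bounded $|D|$. Where $R_\Omega$ is large, they enclose $m$ between two barriers of thickness $\ell_\Omega+O(1/R_\Omega)$. Elsewhere (6) is trivial. ∎

## 4. Derivation of the correlation function

Now let $\Omega=L\Lambda$, $R=R_\Omega$, $\ell=\ell_\Omega$ and $s=z-\ell$. Put $\hat R=1+R$ in $\Omega$ and $\hat R=1$ outside. Define

$$\|\eta\|_*^2=\int\big\{|\nabla_x\eta|^2+\eta^2/\hat R^2\big\}.$$

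### 4.1. Fluctuations away from the edge

Consider the region where $R$ exceeds a large constant, and let $\Psi_0=|P_z|+R^{-5/2}$. By Lemma 1, $|\partial_\ell P|\le C|P_z|$, and

$$|P_z|=(1+O(1/R))\,\big(|w_A'(z)|+|M'(s)|\big)\quad\text{where }P\ge\tfrac14.$$

The two barriers used for Theorem 2 therefore give $|m-P|\le C\Psi_0/R$.

Freeze $\ell$ at a given $x$ and apply Schauder estimates to $m-P$ in unit balls and half-balls. The same bound follows for the first and second derivatives. In particular,

$$\Psi\equiv R^{-5/2}-m_z=(1+O(1/R))\Psi_0,\qquad |\nabla_xm|+|\nabla_x\Psi|\le C\Psi/R. \tag{21}$$

Together with (13) and (20), this gives $\int|\nabla_xm|^2dz\le C\hat R^{-2}$ over $\Omega$. Using Lemma 3 outside $\Omega$, we obtain

$$\|\nabla_xm\|_2^2\le CL. \tag{22}$$

For $\eta=\Psi f$ supported over the region of large $R$, integration by parts gives

$$Q[\eta]=\int\Psi^2\big\{|\nabla f|^2+Vf^2\big\}+\int_{z=0}V_1f^2. \tag{23}$$

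Because $m_z$ solves the linearised bulk equation exactly,

$$V=\big(\phi''(m)+O(R^{-2})\big)\frac{R^{-5/2}}{\Psi},\qquad V_1=\sigma(m_A)^2\gamma_A''(m_A)+O(1/R)\ge c.$$

Thus $V\ge-CR^{-5/2}$ everywhere. Also $V\ge c$ above the height $z_1=O(\ln R)$ at which $|P_z|$ has fallen to $R^{-5/2}$.

In each column let $q=\int\Psi^2(f_z^2+V_+f^2)\,dz+V_1f(0)^2$. The Cauchy–Schwarz inequality gives

$$f(z)^2\le q\Big(C+\int_0^z\Psi^{-2}\Big). \tag{24}$$

At $z=\ell$ the integral is dominated by the middle of the film:

$$\int_0^\ell\frac{dz}{\Psi^2}\sim\int_{\mathbb R}\frac{dz}{\kappa^2\big(ae^{-\kappa z}+be^{\kappa(z-\ell)}\big)^2}=\frac{e^{\kappa\ell}}{2\kappa^3ab}=\frac{R^2}{8\Sigma}. \tag{25}$$

For $z\le z_1$, (24) gives $\eta^2\le Cq\,(R^2\Psi^2+1)$. Using $V\ge c$ above $z_1$, we find $\int\eta^2dz\le CR^2q$. The negative part of $V$ can therefore be absorbed:

$$Q[\eta]\ge\int\Psi^2|\nabla_xf|^2+\int(1-CR^{-1/2})\,q\,dx\ \ge\ c\|\eta\|_*^2. \tag{26}$$

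The last step uses (21). The bound $Q\ge c\|\eta\|_*^2$ also holds over substrate $B$ beyond a fixed distance from the edge, by Lemma 3 and the coercivity at $w_B$.

### 4.2. A sum rule for the edge

Let $J\ge0$ be a test function on $\Lambda\times\mathbb R$, possibly zero, and put $\mathcal J=L^{-2}J(x/L,s)$. Suppose that $\eta\in H^1$ is non-negative and satisfies $Q[\eta,\varphi]=\int\mathcal J\varphi$ for all $\varphi$.

Choose $\xi(x)=\xi_0(x/L)$, where $\xi_0$ is a smooth, compactly supported planar vector field. We take it to vanish over the support of $J$ and to satisfy $\xi_0\cdot n\ge c$ on $\partial\Lambda$, with $n$ the outward normal. Then

$$\oint_{\partial\Omega}(\xi\cdot n)\,(\phi_B'-\phi_A')(m)\,\eta=\int\partial_jm\,\big(2\nabla\xi_j\cdot\nabla\eta+\eta\nabla^2\xi_j\big). \tag{27}$$

The left side is evaluated on the wall, and $j=1,2$ is summed.

To prove (27), let $u_j$ be the difference quotient of $m$ with step $t$ in direction $j$. Subtract the equation for $m$ from that for its translate, and test with the bounded function $\xi_j\eta$. The quadratic remainders vanish as $t\to0$, because $m-w_B$ lies in $H^1$ and its trace lies in $H^{1/2}$. Since $\nabla\tau=-n\,\delta_{\partial\Omega}$, the quantity $Q[u_j,\xi_j\eta]$ tends to minus the left side of (27).

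On the other hand, $Q[\xi_ju_j,\eta]=0$ by the equation for $\eta$. The difference of the two expressions is $-\int u_j(2\nabla\xi_j\cdot\nabla\eta+\eta\nabla^2\xi_j)$, which proves (27).

The integrand on the left of (27) is at least $c\eta$. By (22) and $\|\eta\|_2\le CL\|\eta\|_*$,

$$\oint_{\partial\Omega}\eta\le CL^{-1/2}\|\eta\|_*. \tag{28}$$

Let $I$ be the integral of $\eta^2$ over all columns within a large fixed distance of $\partial\Omega$. By Harnack's inequality, the part with $z\le Z$ is at most $C_Z(\oint\eta)^2$. Each remaining point is the centre of a ball of radius $cZ$ in which $\phi''(m)\ge c$. There $\eta^2$ is at most $Ce^{-cZ}$ times its integral over the ball. Hence

$$I\le\big(C_Z/L+Ce^{-cZ}\big)\|\eta\|_*^2,$$

and so $I=o(1)\|\eta\|_*^2$ as $L\to\infty$.

Let $\chi(x)$ be a cutoff that removes the edge region and varies only in these columns. Then

$$Q[\chi\eta]=\int\mathcal J\eta+\int|\nabla\chi|^2\eta^2. \tag{29}$$

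By §4.1 and the local energy estimate, $\|\eta\|_*^2\le C\|J\|_2\|\eta\|_*+CI$. We conclude that

$$\|\eta\|_*\le C\|J\|_2,\qquad I\to0. \tag{30}$$

The form $Q$ is non-negative by minimality. By Lemma 3 it is a compact perturbation of the coercive form at $w_B$. If it were not coercive, it would have a non-negative zero mode, and (30) with $J=0$ excludes this. So $Q$ is coercive, and the solution $\eta$ exists and is non-negative for every $J\ge0$.

### 4.3. The scaling limit

Put $\bar J=\int J|M'|\,ds$. By polarisation, (8) is equivalent to

$$\int\mathcal J\eta\ \to\ \sup_h\int_\Lambda\Big\{2\bar Jh-\Sigma|\nabla h|^2-\frac{8\Sigma h^2}{R_\Lambda^2}\Big\}dX. \tag{31}$$

Since $R_\Lambda$ is comparable to the distance to $\partial\Lambda$, test functions are dense among functions $h$ of finite energy.

For the upper bound, (29) and (30) give $\int\mathcal J\eta=2\int\mathcal J\eta-Q[\chi\eta]+o(1)$. Regard $f=\chi\eta/\Psi$ as a function of $X=x/L$ and $s$, so that

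$$L\nabla_xf=\nabla_Xf-L\nabla\ell\,\partial_sf.$$

On compact sets $L\nabla\ell$ is bounded, and (26) gives $\|\partial_sf\|_2=O(1/L)$. Along a subsequence, $f$ therefore converges weakly in $H^1_{\rm loc}$ to a function $h(X)$, and so does its trace at $s=0$ in $L^2_{\rm loc}$.

Now $\Psi\to|M'|$ locally and $\int M'^2=\Sigma$. By (24) and (25), $q\ge(8\Sigma-o(1))f(\ell)^2/R^2$. Lower semicontinuity in (26) gives the upper bound in (31).

For the lower bound, use $\int\mathcal J\eta\ge2\int\mathcal J\varphi-Q[\varphi]$ with

$$\varphi=\Psi\,h(x/L)\,\theta,\qquad \theta=\big[1+(a/b)e^{\kappa(\ell-2z)}\big]^{-1},$$

cut off at $z=(\ln L)^2$, where $h$ is a test function. As in (25), $\int\Psi^2\theta_z^2\,dz\sim8\Sigma/R^2$, while $\int\Psi^2\theta^2dz\to\Sigma$. The terms in (23) arising from $\nabla_x\theta$, $V$, $V_1$ and the cutoff are $O(L^{-5/2})$ per unit area. This proves (31) and Theorem 3. ∎

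## 5. Conclusion

Within Landau theory we have established the following.

**(A)** The droplet height is conformally covariant and is given by (5), including its additive constant. The limit is independent of the outer substrate and of the structure of the edge, and it holds for patches of any connectivity.

**(B)** Conformal invariance persists at critical and multicritical wetting, with $e^{-k\kappa\ell}$ as the primary field.

**(C)** For ordinary complete wetting on convex or smooth patches, the error is $O(1/R)$.

**(D)** For these patches a sharp edge carries no soft mode, and the microscopic correlation function has the conformally invariant limit (8).

We have not derived the fluctuation correction $2\to2+\omega$ of [1], which lies beyond Landau theory. Non-local density functionals also remain to be treated.

## Appendix

We prove Lemma 1. Let $C_0^j$ denote the functions on $[0,\infty)$ that vanish at infinity together with $j$ derivatives. With $P=M(z-\ell)+w_A-1+\rho$, define $\Phi_\ell:C_0^2\times\mathbb R\to C_0^0\times\mathbb R^2$ by

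$$\Phi_\ell(\rho,\Pi)=\Big(-P_{zz}+\phi'(P)+\Pi\Gamma'(P),\ \ -P_z(0)+\phi_A'(P(0)),\ \ \int\rho\,\Gamma'(M(z-\ell))\,dz\Big).$$

This map is smooth, uniformly in $\ell$. At $(0,0)$ its first component is $O((w_A-1)(1-M))$. Hence $\Phi_\ell(0,0)=O(e^{-\kappa\ell})$, and the same holds for its $\ell$-derivatives.

The linearisation at $(0,0)$ is Fredholm of index zero. We claim that its inverse is bounded uniformly for large $\ell$. Otherwise there are $\ell_n\to\infty$ and pairs with $\|\rho_n\|_\infty+|\Pi_n|=1$ whose images tend to zero.

Near $z=\ell_n$, any limit solves $\mathcal L\rho+\Pi\Gamma'(M)=0$. Integration against $M'$ gives $\Pi=0$. Then $\rho$ is a multiple of $M'$, and it vanishes by the constraint. Near the wall, any limit is a multiple of $\psi$, and it vanishes by (12). Elsewhere $\phi''\ge c$, so the maximum principle gives $\|\rho_n\|_\infty\to0$. This contradiction proves the claim.

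The implicit function theorem now gives (9), and differentiation in $\ell$ gives (10). The first integral of (9) is

$$\tfrac12P_z^2=\phi(P)+\Pi\,\Gamma(P),\qquad\text{so that}\qquad \Pi=\tfrac12\phi_A'(P(0))^2-\phi(P(0)). \tag{A1}$$

*The case $k\ge2$.* The function

$$\rho_1=b\,\frac{c_1-\kappa}{c_1+\kappa}\,e^{-\kappa(\ell+z)}$$

satisfies $\Phi_\ell(\rho_1,0)=O(e^{-2\kappa\ell})$. Hence $\rho=\rho_1+O(e^{-2\kappa\ell})$, and

$$1-P(0)=\frac{2\kappa b}{\kappa+c_1}e^{-\kappa\ell}+O(e^{-2\kappa\ell}).$$

Inserting this into (A1) gives the formula for $\Pi$.

*The case $k=1$.* Evaluating the first integral at $z=\ell/2$ gives $\Pi\sim2\kappa^2ab\,e^{-\kappa\ell}$. To bound the error, use

$$\ell=\int_{P(\ell)}^{P(0)}\frac{dm}{\sqrt{2\phi+2\Pi\Gamma}}.$$

Away from $m=1$, the integral is a constant plus $O(e^{-\kappa\ell})$. Near $m=1$, change variable to $t=\operatorname{sgn}(m-1)\sqrt{2\phi}$ on a symmetric interval. The integrand becomes $(\kappa^{-1}+\alpha t+O(t^2))/\sqrt{t^2+2\Pi}$, and the odd term drops out. Thus $\kappa\ell=-\ln\Pi+\text{const}+O(\ell e^{-\kappa\ell})$, as required.

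In both cases $\Pi>0$, so $P_z\le-\sigma(P)<0$, with equality where $P\le\frac14$. Together with (10), this gives the statement about the tail.

Finally, $P(0)\le m_A-ce^{-\kappa\ell}$. For $k\ge2$ this was shown above. For $k=1$ it follows from (A1), since $\frac12\phi_A'^2-\phi$ has derivative $-\sigma\gamma_A''<0$ at $m_A$. Gronwall's inequality then gives $w_A-P\ge ce^{-\kappa\ell}$ on any fixed interval $z\le Z$. For $z\ge Z$ with $Z$ large, we have $|\rho|\le\frac12(1-M)$. This completes the proof of (11). ∎
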